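\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[british]{babel}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\defeq}{\mathrel{\mathop:}=}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\UCB}{\mathrm{UCB}}
\newcommand{\Lip}{\mathrm{Lip}}
\DeclareMathOperator{\spt}{spt}

\begin{document}

\title{Equivariant concentration by a gliding hump}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Schneider's equivariant concentration theorem: if
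asymptotically invariant measures on a second-countable group concentrate to a
fully supported, compact $mm$-space, then this space embeds into the Samuel
compactification of the group, and its measure becomes invariant. We show that the
embedding exists for every separable metric space in place of the group, and that
it carries the limit measure to a cluster point of the given sequence. Invariance
follows at once. The proof starts from the definition of the observable distance
and has no case distinction.
\end{abstract}

\maketitle

\section{Introduction}

Concentration of measure entered topological dynamics with the theorem of Gromov
and Milman~\cite{GromovMilman} that L\'evy groups are extremely amenable. In the
language of Gromov's \emph{observable distance}~\cite[Chapter~3$\frac12$]{Gromov},
their hypothesis is that certain measures on a group $G$ concentrate to a single
point, and their conclusion is that the Samuel compactification $\rS(G)$ has a
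fixed point. Giordano and Pestov~\cite[Section~7]{GiordanoPestov} raised the
question of what concentration to a larger space implies, and Pestov proposed an
answer in~\cite[Conjecture~7.4.26]{Pestov}. Schneider settled the conjecture by
proving the following.

\begin{thm}[\cite{Schneider}, Theorem~1.1]\label{theorem:group}
Let $d$ be a compatible right-invariant metric on a second-countable topological
group $G$, and let $\mu_n$ $(n\in\N)$ be Borel probability measures on $G$ whose
supports $K_n$ are compact. Assume the following.
\begin{itemize}
\item[\textnormal{(A)}] For each $g\in G$, the mass transportation distance over
$d$ between $\mu_n$ and its left translate by $g$ tends to $0$.
\item[\textnormal{(B)}] The spaces $(K_n,d,\mu_n)$ concentrate to a compact
$mm$-space $(X,d_X,\mu_X)$ with $\spt\mu_X=X$.
\end{itemize}
Then $\psi_*(\mu_X)$ is $G$-invariant for some topological embedding
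$\psi\colon X\to\rS(G)$. In particular, the subspace $\psi(X)$ is $G$-invariant.
\end{thm}

The purpose of this note is to give a simpler proof. We deduce
Theorem~\ref{theorem:group} from a statement in which no group appears. Here
$\UCB(M)$ is the algebra of bounded, uniformly continuous real functions on a
metric space $M$, and $\rS(M)$ is its space of characters.

\begin{thm}\label{theorem:metric}
Let $(M,d)$ be a separable metric space, and let $\mu_n$ $(n\in\N)$ be Borel
probability measures on $M$ whose supports $K_n$ are complete. If \textnormal{(B)}
holds, then there are a topological embedding $\psi\colon X\to\rS(M)$ and a
non-principal ultrafilter $\cF$ on $\N$ such that
\begin{equation}\tag{$\ast$}\label{cluster}
\int\psi(x)(f)\,d\mu_X(x)\,=\,\lim_{n\to\cF}\int f\,d\mu_n\qquad(f\in\UCB(M)).
\end{equation}
\end{thm}

Let us compare our argument with that of~\cite{Schneider}, the only earlier proof
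known to us. From Schneider we take the plan of obtaining $\psi$ as the dual of a
homomorphism $\UCB(G)\to\rC(X)$, defined by an ultralimit and the
Arzel\`a--Ascoli theorem, and of reading off invariance from an identity
like~\eqref{cluster}. Lemmas~\ref{lemma:invariance} and~\ref{lemma:limit} are
shorter versions of these steps.

The main difficulty is to make $\psi$ injective. A Lipschitz function on $X$ has an
approximate lift to each $K_n$, and these lifts must be merged into one function,
although the sets $K_n$ may overlap. Schneider treats two cases. If $G$ is not
precompact, a theorem of Uspenskij and Solecki
(see~\cite[Lemma~4.1]{Schneider}) lets him move the supports apart by right
translations. If $G$ is precompact, he identifies $X$ with the completion of $G$,
using Haar measure and the uniqueness of limits in the observable distance. Both
cases rely on a characterization of concentration by Borel maps $K_n\to X$
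from~\cite{Shioya}, and on a reformulation of~(A) in terms of the UEB topology.

We need none of these tools. The measures stay where they are, and the lifts are
merged along a sparse subsequence by one explicit formula
(Lemma~\ref{lemma:hump}). This is a form of the classical gliding hump method,
familiar from the proof that $\ell^1$ has the Schur property. We were guided by the
Schur-type theorems for measures of Pachl~\cite{Pachl} and of Hille, Szarek, Worm
and Ziemla\'nska~\cite{HSWZ}. A related result on convergent sequences in $\rS(M)$
is due to Ben~Yaacov, Melleray and Tsankov~\cite[Section~2]{BMT}. These results are
not used in the proof.

Section~\ref{section:observables} fixes notation and restates~(B) in terms of
integrals. Section~\ref{section:invariance} reduces Theorem~\ref{theorem:group} to
Theorem~\ref{theorem:metric}, which is proved in Section~\ref{section:embedding}.

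\section{Lipschitz functions and observable distance}\label{section:observables}

All functions are real-valued, and $\N=\{0,1,\ldots\}$. We write $\|f\|_\infty$ for
the supremum norm, $\|f\|_\mu\defeq\int|f|\,d\mu$ for a measure $\mu$, and
$f^{\pm}\defeq\max\{\pm f,0\}$. Restrictions of metrics and measures keep their
names.

Let $(M,d)$ be a metric space. Denote by $\Lip_1(M)$ the set of $1$-Lipschitz
functions on $M$, and put
\[
\rL(M)\defeq\{f\in\Lip_1(M)\mid\|f\|_\infty\le1\}.
\]
For $c>0$, the set $c\,\rL(M)$ consists of the $c$-Lipschitz functions bounded by
$c$. It is closed under pointwise suprema of non-empty families. We use three
further standard facts.
\begin{itemize}
\item[(L1)] If $\emptyset\ne K\subseteq M$, then each $f\in\Lip_1(K)$ extends to a
member of $\Lip_1(M)$, namely $x\mapsto\inf_{y\in K}(f(y)+d(x,y))$;
see~\cite{McShane}.
\item[(L2)] The linear span of $\rL(M)$ is dense in $\UCB(M)$. Indeed,
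$f\in\UCB(M)$ is the uniform limit, as $k\to\infty$, of the bounded $k$-Lipschitz
functions $x\mapsto\inf_{y\in M}(f(y)+k\,d(x,y))$.
\item[(L3)] (Arzel\`a--Ascoli.) If $M$ is separable, every sequence in $\rL(M)$ has
a subsequence converging pointwise to a member of $\rL(M)$. If $M$ is compact, then
$\rL(M)$ is compact in the supremum norm.
\end{itemize}

An \emph{$mm$-space} $(X,d_X,\mu_X)$ is a complete separable metric space with a
Borel probability measure. Its \emph{parametrizations} are the Borel maps
$[0,1)\to X$ that carry Lebesgue measure $\lambda$ to $\mu_X$. For Borel functions
$s,t$ on $[0,1)$, let
\[
\mathrm{me}_\lambda(s,t)\defeq
\inf\{\epsilon>0\mid\lambda(\{|s-t|>\epsilon\})\le\epsilon\}.
\]

\begin{definition}[\cite{Gromov,Shioya}]
For $mm$-spaces $Y$ and $X$, the \emph{observable distance}
$d_{\mathrm{conc}}(Y,X)$ is the infimum, over all parametrizations $a$ of $Y$ and
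$b$ of $X$, of the Hausdorff distance between $\Lip_1(Y)\circ a$ and
$\Lip_1(X)\circ b$ with respect to $\mathrm{me}_\lambda$. The spaces $Y_n$
\emph{concentrate} to $X$ if $d_{\mathrm{conc}}(Y_n,X)\to0$.
\end{definition}

Now assume the hypotheses of Theorem~\ref{theorem:metric}. Fix numbers
$\delta_n\to0$ and parametrizations $a_n$ of $(K_n,d,\mu_n)$ and $b_n$ of $X$ for
which the above Hausdorff distance is less than $\delta_n$. Define
\[
\Delta_n(f,u)\defeq\int|f\circ a_n-u\circ b_n|\,d\lambda
\qquad(f\in\UCB(M),\ u\in\rC(X)).
\]
This is a seminorm on $\UCB(M)\times\rC(X)$ with $\Delta_n(f,0)=\|f\|_{\mu_n}$ and
$\Delta_n(0,u)=\|u\|_{\mu_X}$. Hence
\begin{align}
|\Delta_n(f,u)-\Delta_n(f',u')|&\,\le\,\|f-f'\|_{\mu_n}+\|u-u'\|_{\mu_X},
\tag{i}\label{triangle}\\
\|f-f'\|_{\mu_n}&\,\le\,\Delta_n(f,u)+\Delta_n(f',u).
\tag{ii}\label{cancel}
\end{align}

\begin{lem}\label{lemma:matching}
For each $f\in\rL(M)$ there is $u\in\rL(X)$ with $\Delta_n(f,u)\le3\delta_n$, and
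for each $u\in\rL(X)$ there is $f\in\rL(M)$ with $\Delta_n(f,u)\le3\delta_n$.
\end{lem}

\begin{proof}
Given one of the two functions, the choice of $a_n,b_n$ and (L1) provide the other
as a $1$-Lipschitz function such that $|f\circ a_n-u\circ b_n|\le\delta_n$ outside
a set of measure at most $\delta_n$. Truncate the new function at $\pm1$. This
preserves the estimate and bounds the difference by $2$ everywhere.
\end{proof}

\section{Samuel compactifications and invariance}\label{section:invariance}

The \emph{Samuel compactification} $\rS(M)$ of a metric space $M$ is the compact
Hausdorff space of unital algebra homomorphisms $\UCB(M)\to\R$, with the topology
of pointwise convergence. By Gelfand duality, the continuous functions on $\rS(M)$
are exactly the maps $\xi\mapsto\xi(f)$ with $f\in\UCB(M)$.

A compatible right-invariant metric $d$ on a topological group $G$ induces the
right uniformity, so the Samuel compactification of $(G,d)$ is the usual space
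$\rS(G)$. With $\ell_g(x)\defeq gx$, the group acts on it by the homeomorphisms
$(g\xi)(f)\defeq\xi(f\circ\ell_g)$. By the definition of the mass transportation
distance, condition~(A) reads
\[
\sup_{f\in\rL(G)}\left|\int f\circ\ell_g\,d\mu_n-\int f\,d\mu_n\right|
\longrightarrow0\qquad(g\in G).
\]

\begin{lem}\label{lemma:invariance}
Theorem~\ref{theorem:metric} implies Theorem~\ref{theorem:group}.
\end{lem}

\begin{proof}
Take $\psi$ and $\cF$ from Theorem~\ref{theorem:metric} with $M=G$, and let
$g\in G$. By (A) and (L2), $\int f\circ\ell_g\,d\mu_n-\int f\,d\mu_n\to0$ for every
$f\in\UCB(G)$. Thus, by~\eqref{cluster}, the measure $\psi_*(\mu_X)$ and its
translate by $g$ give the same integral to every continuous function on $\rS(G)$.
Both are Radon measures, being continuous images of a Borel probability measure on
a compact metric space. Hence they are equal. It follows that the support of
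$\psi_*(\mu_X)$ is $G$-invariant too. This support is $\psi(X)$, because $X$ is
compact and $\spt\mu_X=X$.
\end{proof}

\section{Embedding the limit space}\label{section:embedding}

We keep the hypotheses of Theorem~\ref{theorem:metric} and the seminorms
$\Delta_n$. Since $\mu_X$ has full support, $\|\cdot\|_{\mu_X}$ is a norm on
$\rC(X)$. Our first lemma attaches a homomorphism to every non-principal
ultrafilter. The second will let us choose the ultrafilter so that the range of
this homomorphism separates points.

\begin{lem}\label{lemma:limit}
For every non-principal ultrafilter $\cF$ on $\N$, there is a unital algebra
homomorphism $\Phi_\cF\colon\UCB(M)\to\rC(X)$ that maps $\rL(M)$ into $\rL(X)$ and
satisfies
\[
\lim_{n\to\cF}\Delta_n(f,u)=\|\Phi_\cF(f)-u\|_{\mu_X}
\qquad(f\in\UCB(M),\ u\in\rC(X)).
\]
\end{lem}

\begin{proof}
Let $\Gamma$ be the set of pairs $(f,u)$ with $\lim_{n\to\cF}\Delta_n(f,u)=0$. It
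is a linear subspace of $\UCB(M)\times\rC(X)$, and it is closed
by~\eqref{triangle}. It is a unital subalgebra, since $\Delta_n(1,1)=0$ and
\[
\Delta_n(ff',uu')\le\|f\|_\infty\,\Delta_n(f',u')+\|u'\|_\infty\,\Delta_n(f,u).
\]
If $(f,u)\in\Gamma$, then $\|u\|_\infty\le\|f\|_\infty$, because
$\|(|u|-\|f\|_\infty)^+\|_{\mu_X}\le\Delta_n(f,u)$ for all $n$. So $\Gamma$ is the
graph of a contractive unital homomorphism $\Phi_\cF$ defined on a subalgebra $D$
of $\UCB(M)$. As $\Gamma$ is complete, $D$ is closed.

Given $f\in\rL(M)$, Lemma~\ref{lemma:matching} yields $u_n\in\rL(X)$ with
$\Delta_n(f,u_n)\to0$. By (L3), the uniform limit $u\defeq\lim_{n\to\cF}u_n$ exists
in $\rL(X)$, and $(f,u)\in\Gamma$ by~\eqref{triangle}. Thus $\rL(M)\subseteq D$ and
$\Phi_\cF(\rL(M))\subseteq\rL(X)$. Now (L2) gives $D=\UCB(M)$. The stated formula
follows from
$|\Delta_n(f,u)-\Delta_n(0,u-\Phi_\cF(f))|\le\Delta_n(f,\Phi_\cF(f))$.
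\end{proof}

The idea of the next proof is as follows. Take an approximate lift of $u$ for each
$n$, and pass to a sparse subsequence. Seen from any one of the remaining measures,
its own lift looks like $u$, all earlier lifts look like one function $v$, and all
later lifts look like one function $f_\infty$. If we pair off the lifts and
subtract within each pair, then this measure sees only one of the differences. We
can therefore combine the differences by suprema instead of sums, which keeps the
Lipschitz constant bounded.

\begin{lem}\label{lemma:hump}
Let $u\in\rL(X)$, let $\epsilon>0$, and let $I\subseteq\N$ be infinite. Then there
is $f\in5\,\rL(M)$ such that $\Delta_n(f,u)\le\epsilon$ for infinitely many
$n\in I$.
\end{lem}

\begin{proof}
By Lemma~\ref{lemma:matching}, there are $f_n\in\rL(M)$ with
$\Delta_n(f_n,u)\to0$. Shrinking $I$, we may assume by (L3) that $(f_n)_{n\in I}$
converges pointwise to some $f_\infty\in\rL(M)$. Fix a non-principal ultrafilter
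$\cV$ containing $I$, and let $v\in\rL(X)$ be the uniform limit
$\lim_{n\to\cV}\Phi_\cV(f_n)$.

Put $\epsilon_k\defeq2^{-k-1}\epsilon$. Recursively choose $n_0<n_1<\cdots$ in $I$
so that $n=n_k$ satisfies
\begin{itemize}
\item[(1)] $\Delta_n(f_n,u)<\epsilon_k$,
\item[(2)] $\|f_n-f_\infty\|_{\mu_{n_j}}<\epsilon_k$ for all $j<k$,
\item[(3)] $\|\Phi_\cV(f_n)-v\|_\infty<\epsilon_k$,
\item[(4)] $\Delta_n(f_{n_j},v)<\epsilon_j$ for all $j<k$.
\end{itemize}
This is possible because, once $n_0,\ldots,n_{k-1}$ are chosen, each condition
holds for a set of $n$ belonging to $\cV$. For (1) and (3) this is the choice of
$f_n$ and $v$, and for (2) it is dominated convergence. For (4) it follows from
Lemma~\ref{lemma:limit} and condition (3) at stage $j$.

Let $h_i\defeq f_{n_{2i}}-f_{n_{2i+1}}\in2\,\rL(M)$ for $i\in\N$, and define
\[
f\,\defeq\,f_\infty+\sup_{i\in\N}h_i^+-\sup_{i\in\N}h_i^-\,\in\,5\,\rL(M).
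\]
Fix $k\in\N$ and put $n\defeq n_{2k}$. We show that $\Delta_n(f,u)\le\epsilon$.
Since $0\le\sup_ih_i^\pm-h_k^\pm\le\sum_{i\ne k}h_i^\pm$, we have the pointwise
bound
\[
|f-(f_\infty+h_k)|\,\le\,\sum_{i\ne k}|h_i|.
\]
For every $i\ne k$,
\[
\|h_i\|_{\mu_n}\,\le\,\epsilon_{2i}+\epsilon_{2i+1}.
\]
This follows from (4) and~\eqref{cancel} if $i<k$, and from (2) if $i>k$.
Finally, $f_\infty+h_k=f_n+(f_\infty-f_{n_{2k+1}})$, so (1), (2)
and~\eqref{triangle} give
\[
\Delta_n(f_\infty+h_k,u)\,\le\,\epsilon_{2k}+\epsilon_{2k+1}.
\]
Combining the last three displays with~\eqref{triangle}, we obtain
$\Delta_n(f,u)\le\sum_{j\in\N}\epsilon_j=\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:metric}]
In the compact metric space $(\rL(X),\|\cdot\|_\infty)$, choose a sequence
$(u_k)_{k\in\N}$ all of whose tails are dense. Repeated use of
Lemma~\ref{lemma:hump} gives infinite sets
$\N\supseteq I_0\supseteq I_1\supseteq\cdots$ and functions $f_k\in5\,\rL(M)$ with
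$\Delta_n(f_k,u_k)\le2^{-k}$ for all $n\in I_k$. Let $\cF$ be a non-principal
ultrafilter containing every $I_k$. By Lemma~\ref{lemma:limit},
\begin{equation}\tag{iii}\label{dense}
\|\Phi_\cF(f_k)-u_k\|_{\mu_X}\le2^{-k}\qquad(k\in\N).
\end{equation}
Define a continuous map $\psi\colon X\to\rS(M)$ by
$\psi(x)(f)\defeq\Phi_\cF(f)(x)$. It satisfies~\eqref{cluster}, because
\[
\left|\int f\,d\mu_n-\int\Phi_\cF(f)\,d\mu_X\right|
\,\le\,\Delta_n(f,\Phi_\cF(f))\longrightarrow0\qquad(n\to\cF).
\]

As $X$ is compact and $\rS(M)$ is Hausdorff, it remains to see that $\psi$ is
injective. Suppose that $\psi(x)=\psi(y)$. Then every $\Phi_\cF(f_k)$ lies in
\[
W\defeq\{w\in5\,\rL(X)\mid w(x)=w(y)\}.
\]
This set is compact for $\|\cdot\|_\infty$, hence compact and closed in $\rC(X)$
for the weaker norm $\|\cdot\|_{\mu_X}$. By~\eqref{dense} and the choice of
$(u_k)_{k\in\N}$, it therefore contains $\rL(X)$. In particular
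$\min\{d_X(x,\cdot),1\}\in W$, and so $x=y$.
\end{proof}

By Lemma~\ref{lemma:invariance}, Theorem~\ref{theorem:group} is now proved as well.
We close with two remarks on the scope of the argument.

\begin{remark}
Theorem~\ref{theorem:group} holds without compactness of the supports, provided
that each $K_n$ is replaced in (B) by its metric completion. To see this, apply
Theorem~\ref{theorem:metric} to the metric completion of $(G,d)$, which has the
same bounded uniformly continuous functions as $G$, and argue as in
Lemma~\ref{lemma:invariance}. That argument also uses (A) only for one function at
a time, without uniformity over $\rL(G)$.
\end{remark}

\begin{remark}
The ultrafilter in Theorem~\ref{theorem:metric} cannot be prescribed. Let $M=\N$
with all non-zero distances equal to $1$, and let $(\mu_n)_{n\in\N}$ enumerate the
uniform distributions on the sets $\{i,j\}$ with $i<j$. Then (B) holds with a
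two-point space $X$. For a non-principal ultrafilter $\cV$ on $M$, the iterated
limit $\lim_{i\to\cV}\lim_{j\to\cV}$ defines a non-principal ultrafilter $\cF$ on
the set of indices $n$, and
$\lim_{n\to\cF}\int f\,d\mu_n=\lim_{i\to\cV}f(i)$ for all bounded $f$. For this
$\cF$, identity~\eqref{cluster} makes $\psi_*(\mu_X)$ a Dirac measure, so $\psi$ is
constant.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BMT}
I.~Ben~Yaacov, J.~Melleray and T.~Tsankov,
\emph{Metrizable universal minimal flows of Polish groups have a comeagre orbit},
Geom. Funct. Anal. \textbf{27} (2017), 67--77.

\bibitem{GiordanoPestov}
T.~Giordano and V.~Pestov,
\emph{Some extremely amenable groups related to operator algebras and ergodic
theory}, J. Inst. Math. Jussieu \textbf{6} (2007), 279--315.

\bibitem{Gromov}
M.~Gromov,
\emph{Metric structures for Riemannian and non-Riemannian spaces},
Progress in Mathematics 152, Birkh\"auser, Boston, 1999.

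\bibitem{GromovMilman}
M.~Gromov and V.~D.~Milman,
\emph{A topological application of the isoperimetric inequality},
Amer. J. Math. \textbf{105} (1983), 843--854.

\bibitem{HSWZ}
S.~C.~Hille, T.~Szarek, D.~T.~H.~Worm and M.~A.~Ziemla\'nska,
\emph{On a Schur-like property for spaces of measures and its consequences},
arXiv:1703.00677.

\bibitem{McShane}
E.~J.~McShane,
\emph{Extension of range of functions},
Bull. Amer. Math. Soc. \textbf{40} (1934), 837--842.

\bibitem{Pachl}
J.~K.~Pachl,
\emph{Measures as functionals on uniformly continuous functions},
Pacific J. Math. \textbf{82} (1979), 515--521.

\bibitem{Pestov}
V.~Pestov,
\emph{Dynamics of infinite-dimensional groups: the Ramsey--Dvoretzky--Milman
phenomenon}, University Lecture Series 40, American Mathematical Society,
Providence, 2006.

\bibitem{Schneider}
F.~M.~Schneider,
\emph{Equivariant concentration in topological groups},
Geom. Topol. \textbf{23} (2019), 925--956. Numbering as in arXiv:1712.05379.

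\bibitem{Shioya}
T.~Shioya,
\emph{Metric measure geometry: Gromov's theory of convergence and concentration of
metrics and measures}, IRMA Lectures in Mathematics and Theoretical Physics 25,
European Mathematical Society, Z\"urich, 2016.

\end{thebibliography}

\end{document}
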